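# Weighted Matchings via Stacks: A Short Proof of the Reduction to Unweighted Bipartite Matching

Claude

*Autonomous unpublished manuscript*

## Abstract

Gamlath, Kale, Mitrović and Svensson reduced $(1-\varepsilon)$-approximate weighted matching in general graphs to unweighted bipartite matching, with $O_\varepsilon(1)$ overhead in the streaming and MPC models. We give a short proof of a stronger statement. Any constant-factor bipartite algorithm suffices, the reduction is deterministic, and the overhead is $O(\varepsilon^{-2})$.

Each vertex keeps a stack of tokens, and its price is the height of the stack. The analysis counts tokens and uses one outside result, Edmonds' theorem. As a corollary, $O(\varepsilon^{-2})$ streaming passes suffice for weighted matching in general graphs, improving on $O(\varepsilon^{-2}\log(1/\varepsilon))$. The same method reproves the random-order theorem of Gamlath et al.

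## 1. Introduction

Let $G=(V,E)$ be a simple graph with $n$ vertices and $m$ edges. As in [GKMS], the weights $w_e$ are integers in $[1,W]$ with $W=\mathrm{poly}(n)$. For $H\subseteq E$, let $\nu(H)$ be the maximum weight of a matching in $H$. Fix a maximum-weight matching $M^*$ of $G$ and put $\mathrm{OPT}=w(M^*)$. We write $f(X)=\sum_{x\in X}f(x)$, counting multiplicities.

We reprove the main theorem of [GKMS].

**Theorem A** ([GKMS, Theorem 1.2]). *Let $\delta=\varepsilon^{28+900/\varepsilon^2}$. Suppose a $(1-\delta)$-approximate unweighted bipartite matching can be found in $U$ streaming passes with $O_\delta(n\,\mathrm{polylog}\,n)$ memory. Then a matching of expected weight at least $(1-\varepsilon)\mathrm{OPT}$ can be found in $O_\varepsilon(U)$ passes with $O_\varepsilon(n\,\mathrm{polylog}\,n)$ memory. The same holds for MPC rounds, with $O(m/n)$ machines and these memory bounds per machine.*

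### Previous work

- The proof in [GKMS] uses short augmentations, augmentation classes, random bipartitions and layered graphs. Its overhead is $(1/\varepsilon)^{O(1/\varepsilon^2)}$.
- For bipartite inputs, weights can be removed by shrinking their range [GP] and then unfolding the graph [KLST, BDL]. Extending this to general graphs by random bipartitions again needs short augmentations and exponential overhead.
- Huang and Su [HS] obtained $\mathrm{poly}(1/\varepsilon)$ passes, and Bernstein and Chen [BC] gave a reduction for dynamic graphs. Both use primal-dual algorithms that maintain blossoms.
- Assadi [A] gave a simple algorithm, but its pass count grows with $n$. He asked whether $O(\varepsilon^{-2})$ passes suffice in general graphs.
- Chen [C] obtained $O(\varepsilon^{-2})$ passes without weights and $O(\varepsilon^{-2}\log(1/\varepsilon))$ with weights, the best previous bound. He minimizes an entropy-regularized objective in phases, and preserves the odd-set constraints using a partition based on Gomory–Hu trees.
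- Terao [T] gave a simple $O(\varepsilon^{-2})$-pass algorithm for unweighted graphs. It solves a convex program for the prices in each iteration, inside a binary search. He announced the weighted bound $O(\varepsilon^{-2}\log(1/\varepsilon))$ and an MPC version, with proofs deferred.

### What is new

An *$\alpha$-oracle* takes an unweighted bipartite graph and returns a matching whose expected size is at least $\alpha$ times the maximum.

**Theorem 1.** *Given an $\alpha$-oracle and $\varepsilon\in(0,1)$, one can find a matching of expected weight at least $(1-\varepsilon)\mathrm{OPT}$ in $T=O(\alpha^{-2}\varepsilon^{-2})$ iterations. Each iteration makes $L=O(\log\frac{2W}{\alpha\varepsilon})$ simultaneous oracle calls, on graphs with $2n$ vertices and at most $2m$ edges. The only randomness is the oracle's.*

1. *If the oracle uses $U$ passes and $S\ge n$ words, the algorithm uses $O(TU)$ passes and $O(LS+Tn/\alpha)$ words.*
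2. *If the oracle uses $U$ MPC rounds on $O(m/n)$ machines with $S\ge n$ words each, the algorithm uses $O(TU)$ rounds on $O(m/n)$ machines with $O(LS+Tn/\alpha)$ words each.*

Taking $\alpha=1-\delta$ gives Theorem A.

Taking greedy maximal matching as the oracle gives a deterministic algorithm with $O(\varepsilon^{-2})$ passes and $O(n(\varepsilon^{-2}+\log W))$ words. This removes the logarithmic factor from [C, T] and settles the weighted case of Assadi's question. Taking the constant-factor MPC algorithm of [GGKMR] gives $O(\varepsilon^{-2}\log\log n)$ rounds.

Sections 2 and 3 contain the whole proof. It needs no augmenting paths, reduction of the weight range, regularizer, convex program or guess of $\mathrm{OPT}$. The new ingredient is the price rule and its analysis (Lemma 5). A token leaves a stack at the same height at which it entered, and this lets one count handle all weight scales at once.

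The other headline result of [GKMS], their Theorem 1.1, is a $(1/2+\Omega(1))$-approximation in one pass over a random-order stream. Section 4, which Theorem 1 does not need, proves the following with the same tools.

**Theorem 2.** *In one pass over a uniformly random-order stream of known length, one can find a matching of expected weight at least $(2/3-\varepsilon)\mathrm{OPT}$ using $n\cdot\mathrm{poly}(1/\varepsilon)\cdot\log(2W)$ words.*

The ratio in Theorem 2 is not new. It is due to [HW], and [FHM] achieve $1-\varepsilon$ with more space.

**Borrowed ideas.** Optimizing over a stored sparse subgraph and using a constant approximation on the other edges is common to [C] and [T]. Our stored subgraph is built as in [T], and Lemma 4 is a weighted form of the standard split into small and large odd sets used there. Using a backlog as a price is familiar from queueing control [N]. Price increments proportional to edge weights appear in auction algorithms [LKK]. Lemma 6 is the reduction of Crouch and Stubbs [CS], applied to bipartite double covers.

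## 2. The algorithm and its analysis

Fix positive integers $c$ and $k$, and put
$$K=(c+1)^2k,\qquad T=Kk.$$

Every vertex has a stack of *tokens*, initially empty. A token belongs to an edge $e$ and has *thickness* $w_e/K$. The *price* of a vertex is the total thickness of its stack.

> **Algorithm.** Start with $H=\emptyset$. For $t=1,\dots,T$:
>
> 1. Let $y^t$ be the current prices, and put $r^t(uv)=w_{uv}-y^t_u-y^t_v$.
> 2. Find a matching $M_t\subseteq H$ of maximum $r^t$-weight.
> 3. Find a matching $N_t\subseteq E\setminus H$ whose expected $r^t$-weight is at least $1/c$ times that of every matching in $E\setminus H$. Add $N_t$ to $H$.
> 4. Pop one token from every nonempty stack.
> 5. Let $X_t$ be the multiset consisting of $M_t$ and $c$ copies of $N_t$. For each $uv\in X_t$, push one token of $uv$ at $u$ and one at $v$.
>
> Return a maximum-weight matching of $H$ under $w$.

Only Step 3 reads the input. Section 3 implements it with the oracle.

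**Proposition 3.** *The final set $H$ satisfies $\mathrm{OPT}\le(1+6/k)\,\mathbb E[\nu(H)]$.*

We prove this by comparing the prices with a dual solution for the final $H$. We use the matching polytope theorem in its dual form.

**Edmonds' theorem** [E]. *For every $H\subseteq E$ there are numbers $a_v\ge0$ for $v\in V$, and $b_B\ge0$ for sets $B\subseteq V$ of odd size at least 3, such that*
$$w_{uv}\le a_u+a_v+\sum_{B\ni u,v}b_B\quad\text{for all }uv\in H,\qquad\quad a(V)+\sum_B\frac{|B|-1}{2}\,b_B=\nu(H).$$

**Lemma 4.** *For every $H\subseteq E$ there are $\pi\in\mathbb R_{\ge0}^V$ and $z\in\mathbb R_{\ge0}^H$ such that*

- (a) $w_{uv}\le\pi_u+\pi_v+z_{uv}$ *for every* $uv\in H$;
- (b) $\pi(V)+z(M)\le(1+1/k)\,\nu(H)$ *for every matching* $M\subseteq H$;
- (c) $z(H)\le k\,\nu(H)$.

*Proof.* Call $B$ *small* if $|B|\le k$, and *large* otherwise. Put
$$\pi_v=a_v+\tfrac12\sum_{\text{large }B\ni v}b_B,\qquad z_{uv}=\sum_{\text{small }B\ni u,v}b_B .$$
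Then (a) holds. Let $|B|=2j+1$. If $B$ is large, then $2j\ge k$, so $B$ contributes $(j+\frac12)b_B\le(1+1/k)\,j\,b_B$ to $\pi(V)$. If $B$ is small, it contains at most $j$ edges of $M$ and at most $j(2j+1)\le kj$ edges of $H$. Summing over $B$ gives (b) and (c). ∎

Fix a run of the algorithm. Take $\pi,z$ from Lemma 4 for the final $H$, and write $\nu=\nu(H)$. To a token of edge $e$ at vertex $v$ we attach two numbers.

- Its *height* $h$ is its own thickness plus that of all tokens below it. This does not change while the token is on the stack.
- Its *cap* is $p=\min(\pi_v,w_e)$.

The caps $p_u,p_v$ at the two ends of an edge $e=uv\in H$ satisfy
$$p_u+p_v\ge w_e-z_e. \tag{1}$$
This is clear if either cap equals $w_e$, and otherwise it is (a).

**Lemma 5 (stack lemma).** *For every vertex $v$,*
$$\sum_{t=1}^T(y_v^t-\pi_v)\ \le\ K\pi_v+\sum_{\text{tokens ever pushed at }v}(h-p).$$

*Proof.* If $y^t_v>0$, the token popped in iteration $t$ has $h=y_v^t$, so $y_v^t-\pi_v\le h-p$. If $y_v^t=0$, the $t$-th term on the left is at most $0$.

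It remains to show that $h-p$ sums to at least $-K\pi_v$ over the tokens in the final stack. Those with $h>\pi_v$ have $h-p>0$. Those with $h\le\pi_v$ have total thickness at most $\pi_v$. A token's cap is at most $K$ times its thickness, so their caps sum to at most $K\pi_v$. ∎

*Proof of Proposition 3.* We bound
$$D=\sum_{t=1}^T\bigl(y^t(V)+r^t(X_t)\bigr)$$
from both sides.

*Lower bound.* Prices are nonnegative, so $\mathrm{OPT}\le y^t(V)+r^t(M^*)$. Condition on the history before iteration $t$. The edges of $M^*$ that are already stored have total $r^t$-weight at most $r^t(M_t)$. The others have total $r^t$-weight at most $c\,\mathbb E[r^t(N_t)]$. Summing over $t$ gives
$$T\cdot\mathrm{OPT}\le\mathbb E[D].$$

*Upper bound.* The multiset $X_t$ consists of $c+1$ matchings of the final $H$. So iteration $t$ pushes at most $c+1$ tokens at each vertex, and its tokens have total thickness $2w(X_t)/K\le2(c+1)\nu/K$.

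A token pushed at $v$ in iteration $t$ has height at most $y_v^t$ plus the total thickness pushed at $v$ in that iteration. Hence the heights of the tokens pushed in iteration $t$ sum to at most
$$\sum_{uv\in X_t}(y^t_u+y^t_v)+\frac{2(c+1)^2\nu}{K}\ =\ w(X_t)-r^t(X_t)+\frac{2\nu}{k}.$$
By (1), their caps sum to at least $w(X_t)-z(X_t)$. Summing Lemma 5 over all vertices therefore gives
$$\sum_t\bigl(y^t(V)-\pi(V)\bigr)\ \le\ K\pi(V)+\sum_t\Bigl(z(X_t)-r^t(X_t)+\frac{2\nu}{k}\Bigr).$$

The sets $N_t$ partition $H$, so $\sum_t z(X_t)=\sum_t z(M_t)+c\,z(H)$. Rearranging and applying (b) and (c),
$$\begin{aligned}
D&\le\sum_t\bigl(\pi(V)+z(M_t)\bigr)+K\pi(V)+c\,z(H)+\frac{2T\nu}{k}\\
&\le T\Bigl(1+\frac1k\Bigr)\nu+2K\nu+ck\nu+\frac{2T\nu}{k}\ \le\ T\Bigl(1+\frac6k\Bigr)\nu .
\end{aligned}$$
The last step uses $ck\le K=T/k$. This bound holds in every run, so taking expectations finishes the proof. ∎

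## 3. Implementing Step 3

**Lemma 6.** *For $c=\lceil4/\alpha\rceil$, Step 3 can be done with $\lfloor\log_2(KW)\rfloor+1$ simultaneous calls to an $\alpha$-oracle.*

*Proof.* The weights $\rho=Kr^t$ are integers and are at most $KW$. For each integer $0\le i\le\log_2(KW)$, let
$$F_i=\{e\in E\setminus H:\rho(e)\ge2^i\}.$$
Call the oracle on the double cover of $F_i$. This bipartite graph has two copies $v',v''$ of every vertex, and edges $u'v''$ and $v'u''$ for every $uv\in F_i$. Let $A_i$ be the answer. Scan the edges of $G$ underlying $\bigcup_iA_i$ in decreasing order of $\rho$, and build a matching $N$ greedily.

Let $Q$ be any matching in $E\setminus H$. Then $\mathbb E|A_i|\ge2\alpha|Q\cap F_i|$. By the greedy rule, every edge of $A_i$ uses a copy of an endpoint of $N\cap F_i$, so $|A_i|\le4|N\cap F_i|$. Every integer $x\ge1$ satisfies $x\le\sum_{i\ge0:\,2^i\le x}2^i\le2x$. Therefore
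$$2\,\mathbb E[\rho(N)]\ \ge\ \sum_i2^i\,\mathbb E|N\cap F_i|\ \ge\ \frac\alpha2\sum_i2^i|Q\cap F_i|\ \ge\ \frac\alpha2\,\rho(Q).$$
So $N_t=N$ meets the requirement of Step 3. ∎

*Proof of Theorem 1.* Take $c=\lceil4/\alpha\rceil$ and $k=\lceil6/\varepsilon\rceil$. Proposition 3 and Lemma 6 give the approximation ratio and the bounds on $T$ and $L$.

The set $H$ and the stacks occupy $O(cTn)$ words. Step 2 and the final matching are computed on $H$ by the blossom algorithm, in polynomial time and linear space. Whether an edge lies in $F_i$ can be decided from its weight, $y^t$ and $H$.

*Streaming.* In each iteration, run the $L$ oracle calls side by side. Feed the two copies of each arriving edge to every call $i$ for which the edge lies in $F_i$. One more pass fetches the weights of the returned edges.

*MPC.* One machine, the coordinator, holds $H$ and the stacks. There are $\Gamma=O(m/n)=O(n)$ machines. The coordinator can broadcast $s\ge n$ words in two rounds with $O(s)$ traffic per machine: it sends a different piece of $\lceil s/\Gamma\rceil$ words to each machine, and each machine forwards its piece to all the others.

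In each iteration the coordinator broadcasts $y^t$ and $H$. Every machine forms its share of the $L$ oracle inputs. The $L$ calls run side by side on the same machines, which multiplies memory by $O(L)$. In $O(1)$ further rounds the coordinator collects the at most $Ln$ returned edges with their weights, and it does the rest locally. ∎

This completes the proof of Theorem 1, and hence of Theorem A.

## 4. Random order: proof of Theorem 2

We follow Bernstein's plan [B] of learning a filter on a short prefix and storing the later edges that pass it. Our filter is given by stack prices. Say that an edge $uv$ *violates* prices $y$ if $y_u+y_v<w_{uv}$.

Fix an integer $k\ge38$. In this section put $K=k^2$, $T=k^3$ and $\ell=\lfloor m/(kT)\rfloor$. Tokens again have thickness $w_e/K$. If $\ell=0$, store the whole graph. Otherwise start with empty stacks and $H=\emptyset$, and cut the first $T\ell$ edges into $T$ blocks of length $\ell$.

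> - During a block, if the arriving edge $e=uv$ violates the current prices $y$, add it to $H$. Push $d_u=\lceil k(1+2y_v/w_e)\rceil$ tokens of $e$ at $u$, and $d_v=\lceil k(1+2y_u/w_e)\rceil$ at $v$. Both numbers use the prices before these pushes.
> - At the end of block $t$, record the prices as $y^t$. Then pop one token from every nonempty stack.
> - After the last block, add to $H$ every arriving edge that violates some $y^t$.
>
> Return a maximum-weight matching of $H$.

**Approximation.** Define $\nu,\pi,z$, heights and caps for the final $H$ as in Section 2. Put
$$\lambda=\tfrac12+\tfrac{19}{k}\le1,\qquad f(h,p)=(h-p)^+-\lambda p,$$
where $x^+=\max(x,0)$. The argument of Lemma 5 gives
$$\sum_tf(y_v^t,\pi_v)\ \le\ 2K\pi_v+\sum_{\text{tokens ever pushed at }v}f(h,p). \tag{2}$$
Indeed, $f$ is nonincreasing in $p$ and $f(0,\pi_v)\le0$, so the popped tokens account for the left side. In the final stack, tokens with $h>2\pi_v$ have $f\ge0$. The others have total thickness at most $2\pi_v$, and each has $f\ge-p$.

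Consider an edge $e=uv$ of weight $w$ that pushes tokens when the prices are $y$. Put $s=y_u/w$. Since $e$ violates $y$, we have $d_u\le(k+1)(3-2s)$ and $d_v\ge k(1+2s)$. Also $2s(3-2s)\le1+2s$, because $(2s-1)^2\ge0$. Hence $s\,d_u\le\frac{k+1}{2k}d_v$. Using $s\le1$, $p_u\le w$ and (1),
$$d_u(y_u-p_u)^+\ \le\ d_u\,s\,(w-p_u)\ \le\ \tfrac{k+1}{2k}\,d_v\,(p_v+z_e).$$
The same holds with $u$ and $v$ exchanged.

Put $\Phi=d_u(p_u+z_e)+d_v(p_v+z_e)$. Both $d_u$ and $d_v$ lie in $[k,3k]$, so $\Phi\ge kw$ by (1). The edge has at most $6k$ tokens, and each has height at most $3w/k$ above the old price of its vertex. Thus
$$\sum_{\text{tokens of }e}(h-p)^+\le\tfrac{k+1}{2k}\Phi+18w\le\lambda\Phi,
\qquad\text{and so}\qquad
\sum_{\text{tokens of }e}f(h,p)\le6k\,z_e .$$

Now sum (2) over $v$, divide by $T$, and apply Lemma 4. For some $t$,
$$\sum_v(y_v^t-\pi_v)^+\ \le\ \lambda\pi(V)+\frac{2K\pi(V)+6k\,z(H)}{T}\ \le\ \Bigl(\frac12+O(1/k)\Bigr)\nu .$$

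Let $M'$ be the part of $M^*$ that arrives after the blocks. Each edge of $M'$ lies in $H$ or does not violate $y^t$. By (a) and (b),
$$w(M')\ \le\ z(M'\cap H)+\sum_v\max(\pi_v,y_v^t)\ \le\ \Bigl(\frac32+O(1/k)\Bigr)\nu .$$
The order is random, so $\mathbb E[w(M')]\ge(1-1/k)\mathrm{OPT}$. Hence $\mathbb E[\nu]\ge(2/3-O(1/k))\mathrm{OPT}$.

**Space.** A token of $e$ has height $h\le2w_e$, so its thickness is at least $h/(2K)$. All heights lie in $[1/K,2W]$. A stack therefore holds $O(K\log(KW))$ tokens, and it is popped at most $T$ times. So the blocks add at most $P=O(n(T+K\log(KW)))$ edges to $H$. We take $P\ge nT$.

Put $R=2Pm/\ell\le4kTP$. Call block $t$ *bad* if more than $R$ edges that are unseen at its end violate $y^t$. This is impossible if $R\ge m$, so assume $R<m$.

Call a step of the block a *success* if the arriving edge violates the current prices, or if at most $R$ unseen edges violated them just before the step. Given the past, each step succeeds with probability at least $R/m$. Prices only rise within a block, so in a bad block every success adds an edge to $H$. By the Chernoff bound,
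$$\Pr[\text{block $t$ is bad}]\ \le\ \Pr[\mathrm{Bin}(\ell,R/m)\le P]\ \le\ e^{-P/4}.$$

Thus $|H|\le P+TR=n\cdot\mathrm{poly}(k)\cdot\log(2W)$, except with probability at most $Te^{-P/4}\le1/k$. If $H$ exceeds this size, stop and return the empty matching. This loses at most $\mathrm{OPT}/k$ in expectation. Taking $k$ to be a large constant multiple of $\lceil1/\varepsilon\rceil$ proves Theorem 2. ∎
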